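\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\newcommand\Pp{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\dd{\mathrm d}
\newcommand\e{\mathrm e}

\begin{document}
\title[R\'enyi privacy under stable noise]{Dimension-Free R\'enyi Privacy for Gradient Descent and SDEs Driven by Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove R\'enyi differential privacy bounds for the last iterate of stochastic gradient descent with rotationally invariant $\alpha$-stable noise, $1<\alpha\leq2$, and for the corresponding SDEs. The bounds are quadratic in the sensitivity and independent of the dimension and the step size. They require neither convexity nor a functional inequality, and for dissipative dynamics they are uniform in time. For non-expansive iterations driven by a general subordinate Brownian motion, we determine the worst-case privacy loss up to a factor $\sqrt{12}$ in the sensitivity. In particular, the condition $\alpha>1$ is necessary.
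\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a L\'evy process on $\R^d$ and fix a step size $\eta>0$. We study the pair of recursions
\begin{equation}\label{rec}
\begin{aligned}
 X_k&=\psi_k(X_{k-1})+\eta\,v_k(X_{k-1},\omega_k)+L_{k\eta}-L_{(k-1)\eta},\\
 X'_k&=\psi_k(X'_{k-1})+\eta\,v'_k(X'_{k-1},\omega_k)+L_{k\eta}-L_{(k-1)\eta},
\end{aligned}
\end{equation}
for $1\leq k\leq N$, with a common starting point $X_0=X_0'=x$. The coefficients are measurable, and $L,\omega_1,\omega_2,\dots$ are independent. We always write $T=N\eta$. The main example is noisy stochastic gradient descent (SGD) run on two data sets of size $n$ which differ in one record. There $\omega_k$ is the mini-batch, and the \emph{sensitivity} $s$, which bounds the mean size of $v_k-v_k'$, is of order $1/n$.

Our aim is to bound the R\'enyi divergence $R_\lambda(X_N|X_N')$ between the laws of the two outputs. Such a bound, valid for all pairs of neighbouring data sets, is a R\'enyi differential privacy guarantee in the sense of Mironov \cite{Mir17}. If $L$ is a Brownian motion of scale $\sigma$ and $|v_k-v_k'|\leq s$, then adding up the one-step divergences gives a bound of order $\lambda s^2T/\sigma^2$. It contains neither $d$ nor $\eta$, and its continuous-time form is Girsanov's theorem. For convex losses, better estimates, including time-uniform ones, are known as privacy amplification by iteration \cite{FMTT18,CYS21,AT22,BSA24}. Time-uniform estimates for non-convex losses on bounded domains can be found in \cite{AD23,CL24}.

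Suppose now that $L$ is rotationally invariant and $\alpha$-stable,
\begin{equation}\label{stable}
 \E\,\e^{\mathrm i\langle\xi,L_t\rangle}=\e^{-t\sigma^\alpha|\xi|^\alpha},\qquad \xi\in\R^d.
\end{equation}
For $\alpha<2$ this is the standard model of heavy-tailed SGD, and the above argument breaks down. If $1<\alpha<2$, the one-step divergences add up to a multiple of $T\eta^{1-2/\alpha}$, which explodes as $\eta\to0$. In continuous time the jumps of a path reveal the noise, and hence the drift, so the two path laws are in general singular.

\c Sim\c sekli, G\"urb\"uzbalaban, Y\i ld\i r\i m \& Zhu \cite{SGYZ24} proved a time-uniform total variation bound of order $d^{(1+\alpha)/2}/n$ for smooth dissipative losses. The first R\'enyi bounds are due to Dupuis et al.\ \cite{Dup25}. In the pure-jump case they are of order
\begin{equation}\label{old}
 \frac{\lambda\,d^{1-\alpha/2}s^2\,T}{\sigma^\alpha R^{2-\alpha}}
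 \qquad\text{and}\qquad
 \frac{\lambda^2d^{1-\alpha/2}s^2}{\sigma^\alpha R^{2-\alpha}},
\end{equation}
see \cite[Table 2]{Dup25}. The quantity $R$ may depend on $d$, $T$ and $\lambda$, and the second bound is conditional on a fractional Poincar\'e inequality. Dimension-free bounds are obtained in \cite{Dup25} only if the noise has a Gaussian component.

This leaves open whether pure-jump noise alone gives R\'enyi privacy of order $1/n^2$ in every dimension and for all times. We show that it does if $\alpha>1$. The maps $\psi_k$ are assumed to be $(1+K\eta)$-Lipschitz, while $v_k$ and $v_k'$ need only be bounded and measurable. Theorem \ref{main} replaces the first bound in \eqref{old} by
$$
 C_\alpha\,\lambda\,(s/\sigma)^2\,T\,(T\wedge\tau)^{1-2/\alpha},
$$
where $\tau$ is an explicit, dimension-free time scale. Under a dissipativity condition it replaces the second bound by $Cs^2$, with $C$ independent of $d$, $\eta$ and $T$. This covers clipped mini-batch SGD with weight decay for an arbitrary loss function. For non-expansive iterations we give two-sided bounds for a general subordinate Brownian motion (Theorem \ref{convex}). They show that for $\alpha\leq1$ no guarantee holds uniformly in $d$ and $\eta$. Like \cite{Dup25}, and unlike \cite{SGYZ24}, we assume that the sensitivity is bounded.

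The proofs start by writing $L$ as a time-changed Brownian motion and conditioning on the clock, as in Zhang \cite{Zha13}. We combine this with a coupling by change of measure, a technique used for Harnack inequalities by Wang \& Wang \cite{WW14} and Deng \& Schilling \cite{DS17}; see also \cite{DH19}. For a frozen clock our coupling is a form of the shift argument of \cite{FMTT18,BSA24}. What matters here is that the shifts are chosen \emph{after} the clock has been revealed: the discrepancy between the drifts is allowed to accumulate, and it is removed mostly during the large jumps. Measurable drifts are then handled by a Duhamel formula, familiar from gradient perturbations of the fractional Laplacian \cite{BJ07}. We estimate it in $L^8$ of a reference law, which avoids dimension-dependent heat kernel bounds. For large times we use the contraction argument of Hairer \& Mattingly \cite{HM11}.

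Section \ref{bas} contains the facts on divergences and subordinators that we need. Non-expansive iterations are treated in Section \ref{conv}. In Section \ref{nonconv} we prove the bounds for non-convex dynamics and apply them to SGD and to SDEs.

\section{Basics of divergences and subordinators}\label{bas}

Throughout, $\varphi:(0,\infty)\to[0,\infty)$ is convex. For equivalent probability measures we set
$$
 D_\varphi(\mu|\nu):=\int\varphi\Big(\frac{\dd\mu}{\dd\nu}\Big)\,\dd\nu ,
$$
and random variables in the arguments stand for their laws. The choice $\varphi(r)=|r-1|/2$ gives the total variation distance, and $\varphi(r)=(r-\e^\varepsilon)^+$ gives the best $\delta$ in $(\varepsilon,\delta)$-differential privacy. For $\varphi(r)=r^\lambda$, $\lambda>1$, we get the R\'enyi divergence $R_\lambda:=(\lambda-1)^{-1}\log D_\varphi$. By Jensen's inequality, $D_\varphi$ does not increase if the same measurable map is applied to both measures. In particular, for random measures $\mu_\omega,\nu_\omega$,
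\begin{equation}\label{mix}
 D_\varphi(\E\mu_\omega|\E\nu_\omega)\leq\E D_\varphi(\mu_\omega|\nu_\omega).
\end{equation}
The R\'enyi divergence is non-decreasing in $\lambda$ and jointly lower semicontinuous for weak convergence \cite{EH14}. For Markov kernels $Q,Q'$ it obeys the composition rule \cite{Mir17}
\begin{equation}\label{comp}
 R_\lambda(\mu Q|\mu'Q')\leq R_\lambda(\mu|\mu')+\sup_yR_\lambda(\delta_yQ|\delta_yQ').
\end{equation}

Let $\zeta$ be a standard normal random variable and put
$$
 g_\varphi(r,u):=\E\varphi\big(r\e^{\sqrt u\,\zeta-u/2}\big),\qquad g_\varphi(u):=g_\varphi(1,u).
$$
These functions are non-decreasing in $u\geq0$, because a convex function of the exponential martingale has non-decreasing mean. The number $g_\varphi(u)$ is the divergence between $N(\sqrt u,1)$ and $N(0,1)$, in either order. Thus replacing $\varphi$ by the convex function $r\varphi(1/r)$ exchanges the arguments of $D_\varphi$ and leaves $g_\varphi(u)$ unchanged. For $\varphi(r)=r^q$ with $|q|\geq1$ we have $g_\varphi(u)=\e^{q(q-1)u/2}\leq\e^{q^2u}$.

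For a signed measure $\rho$ we write $\|\rho\|_1$ for the total mass of $|\rho|$, and $\|\rho\|_{q,\pi}$ for the $L^q(\pi)$-norm of $\dd\rho/\dd\pi$. If $\rho(\R^d)=0$, then $\|\rho\|_W$ is the supremum of $|\rho f|$ over all bounded $1$-Lipschitz functions $f$.

\begin{lemma}\label{norms}
Let $\pi$ be a probability measure.

\smallskip\noindent\textup{i)} Let $1<q<\infty$, let $P$ be a Markov kernel, and let $U$ be a signed kernel with $\|\delta_yU\|_{q,\delta_yP}\leq c$ for all $y$. Then $\|\rho U\|_{q,\pi P}\leq c\|\rho\|_{q,\pi}$.

\smallskip\noindent\textup{ii)} If $\mu=f\pi$ and $\mu'=f'\pi$ are probability measures with $f,f'>0$, then for $\lambda\geq2$
$$
 R_\lambda(\mu|\mu')\leq\frac\lambda2\,\|\mu-\mu'\|_{4,\pi}^2
 \Big(1+\int f^{4\lambda}\,\dd\pi+\int (f')^{-4\lambda}\,\dd\pi\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
i) Let $q'$ be the conjugate exponent. For bounded measurable $h$, two applications of H\"older's inequality give
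$$
 |\rho Uh|\leq c\int(P|h|^{q'})^{1/q'}\,\dd|\rho|\leq c\|\rho\|_{q,\pi}\,(\pi P|h|^{q'})^{1/q'}.
$$
The claim follows by duality.

ii) By Taylor's formula, $r^\lambda\leq1+\lambda(r-1)+\frac12\lambda(\lambda-1)(r-1)^2(1\vee r)^{\lambda-2}$. We insert $r=f/f'$, integrate against $\mu'$ and use $\log(1+u)\leq u$ to get
$$
 R_\lambda(\mu|\mu')\leq\frac\lambda2\int(f-f')^2\,\frac{(1\vee(f/f'))^{\lambda-2}}{f'}\,\dd\pi .
$$
The fraction is at most $\max\{1,f,1/f'\}^{2\lambda}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

From now on $L_t=B_{S_t}$, where $B$ is a standard Brownian motion on $\R^d$ and $S$ is an independent, strictly increasing subordinator. For $k\geq1$ the laws of $X_k$ and $X_k'$ then have positive Lebesgue densities. The stable case \eqref{stable}, $0<\alpha\leq2$, corresponds to
$$
 S_t\overset{\mathrm{law}}=\sigma^2t^{2/\alpha}Z,\qquad \E\,\e^{-rZ}=\e^{-(2r)^{\alpha/2}}.
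$$
For $\alpha\in(1,2]$ we set
$$
 \Lambda(u):=\log\E\,\e^{u/Z},\qquad c_\alpha:=\frac{\alpha}{\alpha-1}.
$$
The symbol $\asymp$ denotes two-sided bounds with constants depending only on $\alpha$.

\begin{lemma}\label{mom}
In the stable case with $\alpha\in(1,2]$, we have $\Lambda(u)\asymp u+u^{c_\alpha/2}$ for $u\geq0$. Moreover, for finitely many $a_k\geq0$ and $t_k>0$,
\begin{equation}\label{jensen}
 \log\E\exp\Big[\sum_k\frac{a_k}{S_{t_k}}\Big]\leq\Lambda\Big(\sigma^{-2}\sum_ka_kt_k^{-2/\alpha}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=c_\alpha/2\geq1$, so that $1/p=2-2/\alpha$. For $k\geq1$,
$$
 \frac{\E Z^{-k}}{k!}=\frac1{k!\,\Gamma(k)}\int_0^\infty r^{k-1}\e^{-(2r)^{\alpha/2}}\,\dd r
 =\frac{\Gamma(1+2k/\alpha)}{2^k(k!)^2}.
$$
By Stirling's formula this lies between $c^k(k!)^{-1/p}$ and $C^k(k!)^{-1/p}$. For $y\geq0$,
$$
 \e^{y^p/p}\leq\sum_{k\geq0}\Big(\frac{y^{pk}}{k!}\Big)^{1/p}
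 =\sum_{k\geq0}2^{-k}\Big(\frac{(2y)^{pk}}{k!}\Big)^{1/p}\leq2\e^{(2y)^p/p}.
$$
Hence $c'u^p\leq\Lambda(u)\leq\log2+C'u^p$. As $\Lambda$ is convex and $\Lambda(0)=0$, we also have $u\,\E Z^{-1}\leq\Lambda(u)\leq u\Lambda(1)$ for $u\leq1$. This proves the first assertion.

Let $u$ be the argument of $\Lambda$ in \eqref{jensen}. The sum on the left is a convex combination of random variables which all have the law of $u/Z$. So \eqref{jensen} follows from the convexity of the exponential function.
\end{proof}

\section{Non-expansive iterations driven by subordinate Brownian motion}\label{conv}

In this section we assume that for all $k$ and $y,y'\in\R^d$
\begin{equation}\tag{C}\label{C}
 |\psi_k(y)-\psi_k(y')|\leq|y-y'|,\qquad v_k=0,\qquad|v_k'|\leq s.
\end{equation}
If $F$ and $F'$ are the empirical risks of two neighbouring data sets, one takes $\psi_k=\mathrm{id}-\eta\nabla F$ and $v_k'=\nabla F-\nabla F'$. This map $\psi_k$ is non-expansive if $F$ is convex and $\nabla F$ is $(2/\eta)$-Lipschitz.

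\subsection{Statement of the main result}

Fix $S$, $s$, $\eta$ and $N$. Let $\Delta_\varphi$ be the supremum of $D_\varphi(X_N'|X_N)$ over all dimensions, all starting points and all coefficients satisfying \eqref{C}. We will express it through the random variable
\begin{equation}\label{A}
 A_N:=\eta^2\sum_{k=1}^N\frac{2k-1}{S_{k\eta}}=\int_0^T\frac{2t\,\dd t}{S_{\eta\lceil t/\eta\rceil}}.
\end{equation}

\begin{theorem}\label{convex}
For every strictly increasing subordinator $S$ and every convex $\varphi\geq0$ the following bounds hold.

\smallskip\noindent\textup{i)} $\Delta_\varphi\leq\E g_\varphi(s^2A_N)$.

\smallskip\noindent\textup{ii)} $\Delta_\varphi\geq\E g_\varphi(s^2A_N/12)$ and $\Delta_\varphi\geq\E g_\varphi(s^2T^2/S_T)$.
\end{theorem}

Passing to $r\varphi(1/r)$, we see that the same bounds hold with $X_N$ and $X_N'$ exchanged.

\subsection{Proof of Theorem \ref{convex}}

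We begin with a deterministic clock. The lemma is stated in the generality needed for Section \ref{nonconv}.

\begin{lemma}\label{coupling}
Let $V_1,\dots,V_N>0$ and $W_k:=V_k+\dots+V_N$, and let $\xi_k\sim N(0,V_kI_d)$ be independent. Assume that the maps $\psi_k$ are $\gamma$-Lipschitz, $\gamma\geq1$, and that $u_k:\R^d\to\R^d$ are measurable with $|u_k|\leq s_k$. Starting from a common point, define
$$
 Y_k=\psi_k(Y_{k-1})+\xi_k,\qquad Y_k'=\psi_k(Y'_{k-1})+u_k(Y'_{k-1})+\xi_k .
$$
Then both $D_\varphi(Y_N|Y_N')$ and $D_\varphi(Y_N'|Y_N)$ are bounded by
$$
 g_\varphi\Big(\gamma^{2N}\sum_{i,j=1}^N\frac{s_is_j}{W_{i\wedge j}}\Big).
$$
\end{lemma}

\begin{proof}
Set $W_{N+1}=0$ and $\widetilde Y_0=Y_0'$. Define recursively
\begin{gather*}
 H_k:=\psi_k(Y'_{k-1})+u_k(Y'_{k-1})-\psi_k(\widetilde Y_{k-1}),\qquad h_k:=\frac{V_k}{W_k}H_k,\\
 \widetilde Y_k:=\psi_k(\widetilde Y_{k-1})+\xi_k+h_k .
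\end{gather*}
The shift $h_k$ is a function of $\xi_1,\dots,\xi_{k-1}$. We have $Y_k'-\widetilde Y_k=(W_{k+1}/W_k)H_k$, and in particular $Y_N'=\widetilde Y_N$.

Put $a_k:=\sum_{j\leq k}s_j/W_j$. Since $|H_k|\leq\gamma|Y'_{k-1}-\widetilde Y_{k-1}|+s_k$, induction gives $|H_k|\leq\gamma^{k-1}W_ka_k$. Therefore $|h_k|^2/V_k\leq b_k:=\gamma^{2N}V_ka_k^2$, and
\begin{equation}\label{form}
 \sum_{k=1}^NV_ka_k^2=\sum_{i,j=1}^N\frac{s_is_jW_{i\vee j}}{W_iW_j}=\sum_{i,j=1}^N\frac{s_is_j}{W_{i\wedge j}}.
\end{equation}

Consider the martingale
$$
 \mathcal E_k:=\exp\Big[-\sum_{j\leq k}\frac{\langle h_j,\xi_j\rangle}{V_j}-\sum_{j\leq k}\frac{|h_j|^2}{2V_j}\Big].
$$
Under $\mathcal E_N\Pp$, the conditional law of $\xi_k+h_k$ given $\xi_1,\dots,\xi_{k-1}$ is $N(0,V_kI_d)$. Hence the law of $Y_N'=\widetilde Y_N$ under $\mathcal E_N\Pp$ is the law of $Y_N$ under $\Pp$, and so
$$
 D_\varphi(Y_N|Y_N')\leq D_\varphi(\mathcal E_N\Pp|\Pp)=\E\varphi(\mathcal E_N).
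$$
Let $\bar b_k:=b_{k+1}+\dots+b_N$. Given the past, $\log(\mathcal E_k/\mathcal E_{k-1})$ is normal with variance $|h_k|^2/V_k$ and mean $-|h_k|^2/(2V_k)$. Thus
$$
 \E\big[g_\varphi(\mathcal E_k,\bar b_k)\,\big|\,\xi_1,\dots,\xi_{k-1}\big]
 =g_\varphi\big(\mathcal E_{k-1},\bar b_k+|h_k|^2/V_k\big)
 \leq g_\varphi(\mathcal E_{k-1},\bar b_{k-1}).
$$
Iteration yields $\E\varphi(\mathcal E_N)\leq g_\varphi(\bar b_0)$, which is the first bound. The second one follows on replacing $\varphi$ by $r\varphi(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Write $\widehat S_i:=S_T-S_{T-i\eta}$. The vectors $(\widehat S_i)_{i\leq N}$ and $(S_{i\eta})_{i\leq N}$ have the same law. Hence $\widehat A_N:=\eta^2\sum_{i\leq N}(2i-1)/\widehat S_i$ has the law of $A_N$.

\smallskip
i) Condition on $S$ and $(\omega_k)$, and apply Lemma \ref{coupling} with $\gamma=1$, $s_k=\eta s$ and $V_k=S_{k\eta}-S_{(k-1)\eta}$. Here $W_k=\widehat S_{N-k+1}$, and there are $2(N-k)+1$ pairs $(i,j)$ with $i\wedge j=k$. So \eqref{form} equals $s^2\widehat A_N$, and the claim follows from \eqref{mix}.

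\smallskip
ii) Let $J=\lfloor\log_2N\rfloor$ and $x=0$. We index the coordinates by pairs $(j,l)$ with $0\leq j\leq J$ and $0\leq l\leq r$. At step $k$ put $i=N-k+1$. Let $\psi_k$ be the orthogonal projection which erases all coordinates $(j,l)$ with $2^j\leq i$. Let $v_k'=s\,e_{(j,0)}$ if $2^{j-1}<i\leq2^j$ for some $j\leq J$, and $v_k'=0$ otherwise.

Given $S$, the coordinates $X_N^{(j,l)}$ are independent centred normal variables with variances $U_j:=\widehat S_{2^j}$, and
$$
 X_N'=X_N+\sum_{j=0}^Jz_je_{(j,0)},\qquad z_j:=s\eta\lceil2^{j-1}\rceil .
$$
We realize these coordinates for all $l\geq0$ on one probability space. Let $\mathcal G_r$ be generated by those with $l\leq r$, and put
$$
 \mathcal E:=\exp\Big[\sum_{j=0}^J\frac{z_jX_N^{(j,0)}-z_j^2/2}{U_j}\Big].
$$
The density of the law of $X_N'$ with respect to that of $X_N$, evaluated at $X_N$, is $\E[\mathcal E|\mathcal G_r]$. By the law of large numbers, $U_j=\lim_{r\to\infty}r^{-1}\sum_{l=1}^r(X_N^{(j,l)})^2$ almost surely. Hence $\mathcal E$ is $\mathcal G_\infty$-measurable up to null sets, and $\E[\mathcal E|\mathcal G_r]\to\mathcal E$ almost surely. Fatou's lemma gives
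$$
 \Delta_\varphi\geq\E\varphi(\mathcal E)=\E g_\varphi\Big(\sum_{j=0}^Jz_j^2/U_j\Big).
$$
For $2^j\leq i<2^{j+1}$, $i\leq N$, we have $\widehat S_i\geq U_j$, and the sum of $2i-1$ over this range is at most $3\cdot4^j$. Consequently $s^2\widehat A_N\leq12\sum_jz_j^2/U_j$, which proves the first lower bound.

For the second one take $\psi_k=\mathrm{id}$ and $v_k'=se_1$. The same argument applies, with a single group of coordinates of variance $S_T$ and with shift $sT$.
\end{proof}

The maps in this example are gradient steps for convex quadratic losses which vary with $k$, and the two runs differ by linear losses.

\subsection{Applications}

Fix $T>0$ and let $\eta=T/N$. Denote by $\delta_N(s)$ the worst-case total variation distance, that is, $\Delta_\varphi$ for $\varphi(r)=|r-1|/2$. By Blumenthal's zero-one law, the integral
$$
 I_T:=\int_0^T\frac{2t}{S_t}\,\dd t
$$
is either almost surely finite or almost surely infinite.

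\begin{corollary}\label{dich}
\textup{i)} If $I_T<\infty$, then $\sup_N\delta_N(s)\to0$ as $s\to0$.

\smallskip\noindent\textup{ii)} If $I_T=\infty$, then $\delta_N(s)\to1$ as $N\to\infty$, for every $s>0$.

\smallskip\noindent For $\alpha$-stable noise, the first case occurs if and only if $\alpha>1$.
\end{corollary}

\begin{proof}
Here $g_\varphi(u)=\Pp(|\zeta|\leq\sqrt u/2)$. By \eqref{A} we have $A_N\leq I_T$. By the right-continuity of $S$ and Fatou's lemma, $A_N\to I_T$. So i) and ii) follow from Theorem \ref{convex} and bounded convergence.

In the stable case, $\E I_T<\infty$ if $\alpha>1$. If $\alpha\leq1$, then $I_T$, which has the law of $T^{2-2/\alpha}I_1$, does not tend to $0$ in probability as $T\to0$. It must therefore be infinite.
\end{proof}

\begin{corollary}\label{sharp}
Assume \eqref{stable} with $\alpha\in(1,2]$, and put $\chi:=sT^{1-1/\alpha}/\sigma$. The supremum $R_\lambda^*$ of $R_\lambda(X_N|X_N')$ under \eqref{C} satisfies
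$$
 \Lambda\big(\tfrac12\lambda(\lambda-1)\chi^2\big)\leq(\lambda-1)R_\lambda^*
 \leq\Lambda\big(\tfrac12c_\alpha\lambda(\lambda-1)\chi^2\big),\qquad\lambda>1.
$$
In particular, $R^*_\lambda\asymp\lambda\chi^2+\lambda^{1/(\alpha-1)}\chi^{\alpha/(\alpha-1)}$ for $\lambda\geq2$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{convex} for $\varphi(r)=r^\lambda$ with Lemma \ref{mom} and the estimate
\begin{equation}\label{weights}
 \eta^2\sum_{k=1}^N(2k-1)(k\eta)^{-2/\alpha}\leq\int_0^T2t^{1-2/\alpha}\,\dd t=c_\alpha T^{2-2/\alpha}.
\end{equation}
The lower bound comes from the second inequality in Theorem \ref{convex} ii).
\end{proof}

\begin{remark}\label{need}
For $1<\alpha<2$, in contrast to the Gaussian case, bounded sensitivity alone gives no guarantee which is uniform in $d$ and $\eta$. Take $d=N$, $v_k=0$ and $v_k'=se_k$. Let $\psi_k$ erase coordinate $k$ and multiply coordinate $k-1$ by a number $a$. As $a\to\infty$, the signs of the final coordinates become independent. They are fair for $X_N$ and have a bias of order $\eta^{1-1/\alpha}$ for $X_N'$. For fixed $T$ we have $N\eta^{2-2/\alpha}\to\infty$ as $N\to\infty$, so counting the positive signs separates the two laws. Some restriction on the common part of the dynamics is therefore needed in the next section.
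\end{remark}

\section{Non-convex dynamics driven by stable noise}\label{nonconv}

In this section $L$ satisfies \eqref{stable} with $\alpha\in(1,2]$. We assume that there are constants $K\geq0$ and $M,s>0$ such that, for all $k$ and $y,y'\in\R^d$,
\begin{gather}
 |\psi_k(y)-\psi_k(y')|\leq(1+K\eta)|y-y'|,\tag{L}\label{L}\\
 |v_k|\leq M,\qquad|v_k'|\leq M,\qquad\E|v_k(y,\omega_k)-v_k'(y,\omega_k)|\leq s.\tag{S}\label{S}
\end{gather}
No continuity of $v_k$ or $v_k'$ is required, and $s$ may be much smaller than $M$. For the time-uniform bound we add a dissipativity condition: for some $m>0$ with $m\eta\leq1$,
\begin{equation}\tag{D}\label{D}
 |\psi_k(y)-\psi_k(y')|\leq(1-m\eta)|y-y'|+\eta M.
\end{equation}

\subsection{Statement of the main result}

For $\lambda\geq2$ we set, with $1/0=\infty$,
$$
 \tau:=\min\Big\{\frac1K,\ \Big(\frac{\sigma}{\lambda M}\Big)^{\alpha/(\alpha-1)}\Big\}.
$$

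\begin{theorem}\label{main}
Assume \eqref{L} and \eqref{S}, and let $\lambda\geq2$.

\smallskip\noindent\textup{i)} If $\eta\leq\tau$, or if $|v_k-v_k'|\leq s$ everywhere for all $k$, then
$$
 R_\lambda(X_N|X_N')\leq C_\alpha\,\frac{\lambda s^2}{\sigma^2}\,T\,(T\wedge\tau)^{1-2/\alpha},
$$
where $C_\alpha$ depends only on $\alpha$.

\smallskip\noindent\textup{ii)} If \eqref{D} holds, then
$$
 \sup_{N\geq1}R_\lambda(X_N|X_N')\leq Cs^2,
$$
where $C$ depends only on $\alpha,\lambda,\sigma,K,M$ and $m$.
\end{theorem}

\begin{remark}
By Corollary \ref{sharp}, the bound in i) is optimal up to the value of $C_\alpha$ if $s\leq M$ and $T\leq\tau$. If $K=0$ and $M=s$, it is optimal for all $T$ and $\lambda$. We make no claim of optimality for the constant in ii); our proof gives one that grows rapidly with $M/\sigma$.

By \eqref{mix}, both bounds remain true for an independent random starting point. They also remain true if we add any further independent noise, such as a Brownian component, since we can condition on it and absorb it into $\psi_k$.
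\end{remark}

\subsection{Estimates on a bounded time interval}

Let $Q_k$ and $Q_k'$ be the transition kernels of the two chains \eqref{rec} at step $k$. Let $P_k$ be the kernel of the reference chain, for which $v_k=0$. We write $P_{j,l}:=P_{j+1}\cdots P_l$, with $P_{l,l}$ the identity, and similarly for $Q$ and $Q'$. For $h\in\R^d$ let $P_k^h$ be the kernel $P_k$ with $\psi_k$ replaced by $\psi_k+h$. Then
\begin{equation}\label{avg}
 \delta_yQ_k=\E\big[\delta_yP_k^{\eta v_k(y,\omega_k)}\big],
\end{equation}
and likewise for $Q_k'$. Conditions \eqref{L} and \eqref{S} are in force throughout.

\begin{lemma}\label{short}
Let $j<l$ and $t=(l-j)\eta$.

\smallskip\noindent\textup{i)} For $y,y'\in\R^d$ and $|q|\geq1$, the density $f$ of $\delta_yQ_{j,l}$, or of $\delta_yQ'_{j,l}$, with respect to $\pi=\delta_{y'}P_{j,l}$ satisfies
$$
 \log\int f^q\,\dd\pi\leq\Lambda\Big(2q^2\e^{4Kt}\,\frac{|y-y'|^2+c_\alpha M^2t^2}{\sigma^2t^{2/\alpha}}\Big).
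$$

\smallskip\noindent\textup{ii)} Put $\mu_h:=\delta_yP^h_{j+1}P_{j+1,l}$. If $Kt\leq\kappa$ and $|h|,|h'|\leq\kappa\sigma t^{1/\alpha}$, then
$$
 \|\mu_h-\mu_{h'}\|_{8,\mu_0}\leq C_{\alpha,\kappa}\,\frac{|h-h'|}{\sigma t^{1/\alpha}}.
$$
\end{lemma}

\begin{proof}
i) Condition on $S$ and $(\omega_k)$, and use Lemma \ref{coupling} with $\gamma=1+K\eta$. The difference of the starting points is absorbed into the first perturbation. Thus $s_1=\gamma|y-y'|+\eta M$, and $s_k=\eta M$ for $k>1$. The quadratic form \eqref{form} is non-negative, so its value at a sum of two vectors is at most twice the sum of its values. Reversing the clock as in the proof of Theorem \ref{convex} and using \eqref{mix}, we obtain
$$
 \int f^q\,\dd\pi\leq\E\exp\Big[2q^2\e^{4Kt}\Big(\frac{|y-y'|^2}{S_t}+M^2A_{l-j}\Big)\Big].
$$
The claim follows from \eqref{jensen} and \eqref{weights}.

ii) Lemma \ref{coupling}, with a perturbation in the first step only, and \eqref{mix} give
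\begin{equation}\label{one}
 D_\varphi(\mu_h|\mu_{h'})\leq\E g_\varphi(a^2/Z),\qquad a:=\frac{\e^\kappa|h-h'|}{\sigma t^{1/\alpha}}\leq2\kappa\e^\kappa .
\end{equation}
Let $f_1=\dd\mu_{h'}/\dd\mu_0$ and $f_2=\dd\mu_h/\dd\mu_{h'}$. By the Cauchy--Schwarz inequality,
$$
 \|\mu_h-\mu_{h'}\|^8_{8,\mu_0}=\int f_1^7(f_2-1)^8\,\dd\mu_{h'}
 \leq\Big(\int f_1^{15}\,\dd\mu_0\Big)^{1/2}\Big(\int(f_2-1)^{16}\,\dd\mu_{h'}\Big)^{1/2}.
$$
The first factor is bounded, by \eqref{one} for the pair $(h',0)$ and Lemma \ref{mom}. For $\varphi(r)=(r-1)^{16}$, the inequality $|\e^z-1|\leq|z|\e^{|z|}$ yields $g_\varphi(u)\leq Cu^8\e^{Cu}$. So the last integral is at most
$$
 Ca^{16}\,\E\big[Z^{-8}\e^{Ca^2/Z}\big]\leq C_{\alpha,\kappa}\,a^{16}.\qedhere
$$
\end{proof}

The coupling compares each of our two chains with the reference chain, at a cost governed by $M$. The next result compares them with each other, at a cost governed by $s$.

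\begin{proposition}\label{block}
Let $j<l$ and $t=(l-j)\eta$. If $Kt\leq\kappa$ and $Mt\leq\kappa\sigma t^{1/\alpha}$, then for all $y\in\R^d$
$$
 \|\delta_yQ_{j,l}-\delta_yQ'_{j,l}\|_{8,\delta_yP_{j,l}}\leq C_{\alpha,\kappa}\frac{st^{1-1/\alpha}}\sigma,
 \qquad
 \|\delta_yQ_{j,l}-\delta_yQ'_{j,l}\|_W\leq C_{\alpha,\kappa}\,st .
$$
\end{proposition}

\begin{proof}
We may take $j=0$. All constants depend only on $\alpha$ and $\kappa$. For $0\leq i\leq l$ put
$$
 \pi_i=\delta_yP_{0,i},\qquad\nu_i=\delta_yQ_{0,i},\qquad\nu_i'=\delta_yQ'_{0,i},\qquad\rho_i=\nu_i-\nu_i',
$$
and $\varepsilon_i=\|\rho_i\|_{8,\pi_i}$. By Lemma \ref{short} i), the norms $\|\nu_i\|_{8,\pi_i}$ and $\|\nu'_i\|_{8,\pi_i}$ are bounded by a constant. In particular, $\varepsilon_i<\infty$.

Telescoping gives $\nu_i-\pi_i=\sum_{k=1}^i\nu_{k-1}(Q_k-P_k)P_{k,i}$. Subtracting the same identity for $\nu_i'$, we find
\begin{equation}\label{duh}
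 \rho_i=\sum_{k=1}^i\rho_{k-1}(Q_k-P_k)P_{k,i}+\sum_{k=1}^i\nu'_{k-1}(Q_k-Q_k')P_{k,i}.
\end{equation}
Let $t'=(i-k+1)\eta\in[\eta,t]$. Since $\alpha>1$, we have $\eta M\leq Mt'\leq\kappa\sigma(t')^{1/\alpha}$. Hence \eqref{avg}, Lemma \ref{short} ii) and Minkowski's inequality show that, for every $z\in\R^d$,
\begin{align*}
 \|\delta_z(Q_k-P_k)P_{k,i}\|_{8,\delta_zP_{k-1,i}}&\leq C\eta M\sigma^{-1}(t')^{-1/\alpha},\\
 \|\delta_z(Q_k-Q'_k)P_{k,i}\|_{8,\delta_zP_{k-1,i}}&\leq C\eta s\,\sigma^{-1}(t')^{-1/\alpha}.
\end{align*}
Applying Lemma \ref{norms} i) to each term of \eqref{duh}, we arrive at
$$
 \varepsilon_i\leq\frac C\sigma\sum_{k=1}^i\eta\,(k\eta)^{-1/\alpha}\,(M\varepsilon_{i-k}+s).
$$
For $\beta>0$ let $\varepsilon^*:=\max_{i\leq l}\e^{-\beta i\eta/t}\varepsilon_i$. Comparison with integrals gives
\begin{gather*}
 \sum_{k\geq1}\eta(k\eta)^{-1/\alpha}\e^{-\beta k\eta/t}\leq\Gamma(1-1/\alpha)\,(t/\beta)^{1-1/\alpha},\\
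 \sum_{k\leq l}\eta(k\eta)^{-1/\alpha}\leq c_\alpha t^{1-1/\alpha}.
\end{gather*}
Using $Mt^{1-1/\alpha}\leq\kappa\sigma$, we get
$$
 \varepsilon^*\leq C\beta^{1/\alpha-1}\varepsilon^*+Cst^{1-1/\alpha}/\sigma .
$$
Choose $\beta$ so that $C\beta^{1/\alpha-1}\leq1/2$. Then $\max_{i\leq l}\varepsilon_i\leq2C\e^\beta st^{1-1/\alpha}/\sigma$, which contains the first claim.

Now let $f$ be bounded and $1$-Lipschitz. By \eqref{L}, the function $P_{k,l}f$ is $\e^\kappa$-Lipschitz. Therefore
$$
 |(Q_k-P_k)P_{k,l}f|\leq\e^\kappa\eta M,\qquad|(Q_k-Q_k')P_{k,l}f|\leq\e^\kappa\eta s .
$$
Since $\|\rho_k\|_1\leq\varepsilon_k$, formula \eqref{duh} yields $|\rho_lf|\leq\e^\kappa t\,(M\max_k\varepsilon_k+s)\leq Cst$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part \textup{i)}]
Suppose first that $\eta\leq\tau$, and consider a block of steps of duration $t=(l-j)\eta\leq\tau$. Then $Kt\leq1$ and $\lambda Mt\leq\sigma t^{1/\alpha}$. For $y=y'$ and $q=\pm4\lambda$, the bound in Lemma \ref{short} i) is thus at most $\Lambda(32\e^4c_\alpha)$. Lemma \ref{norms} ii) and Proposition \ref{block} with $\kappa=1$ give
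$$
 \sup_yR_\lambda(\delta_yQ_{j,l}|\delta_yQ'_{j,l})\leq C_\alpha\lambda(s/\sigma)^2t^{2-2/\alpha}.
$$
This is the claim if $T\leq\tau$. If $T>\tau$, we split the $N$ steps into blocks of $\lfloor\tau/\eta\rfloor$ steps, the last one possibly shorter. There are at most $3T/\tau$ blocks, and the claim follows from \eqref{comp}.

Suppose now that $\eta>\tau$ and $|v_k-v_k'|\leq s$. We may assume $s\leq2M$. Given $S$ and $\omega_k$, the two one-step laws are Gaussian with the same covariance, and their means differ by at most $\eta s$. By \eqref{mix} and Lemma \ref{mom},
\begin{align*}
 R_\lambda(\delta_yQ_k|\delta_yQ_k')
 &\leq\frac{\Lambda\big(\lambda^2(s/\sigma)^2\eta^{2-2/\alpha}\big)}{\lambda-1}\\
 &\leq C_\alpha\lambda(s/\sigma)^2\eta\Big[\eta^{1-2/\alpha}+(\lambda s/\sigma)^{\frac{2-\alpha}{\alpha-1}}\Big].
\end{align*}
Both terms in the bracket are at most $C_\alpha\tau^{1-2/\alpha}$. We conclude by applying \eqref{comp} to the $N$ steps.
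\end{proof}

\begin{proof}[Proof of part \textup{ii)}]
Constants may now depend on $\alpha,\lambda,\sigma,K,M,m$. Put $J:=\lceil1/(m\eta)\rceil$ and $r_0:=3M/m$. Then
$$
 1/m\leq J\eta\leq2/m,\qquad(1-m\eta)^J\leq1/2,
$$
and Proposition \ref{block} applies, with one fixed $\kappa$, to all blocks of at most $J$ steps. Consider two chains, each following one of the kernels $P$, $Q$, $Q'$, which are driven by the same noise and start at distance $r$. By \eqref{D} and \eqref{S}, their distance after $i$ steps is at most
\begin{equation}\label{sync}
 (1-m\eta)^ir+r_0 .
\end{equation}

\emph{Step 1: Moments.} We claim that the density $f$ of $\delta_yQ_{j,l}$, or of $\delta_yQ'_{j,l}$, with respect to $\delta_yP_{j,l}$ satisfies
\begin{equation}\label{unif}
 \int f^q\,\dd(\delta_yP_{j,l})\leq C_q,\qquad|q|\geq1,
\end{equation}
for all $y$ and all $j\leq l$. For $l-j\leq J$ this follows from Lemma \ref{short} i). Otherwise we run both chains with the same noise up to step $l-J$, where by \eqref{sync} they are at most $r_0$ apart. We apply Lemma \ref{short} i) to the last $J$ steps and average with the help of \eqref{mix}.

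\medskip
\emph{Step 2: Contraction.} Let $U=Q_{j,j+J}$ and $|y-y'|\leq4r_0$. Denote by $f_1,f_2$ the densities of $\delta_yU,\delta_{y'}U$ with respect to $\pi=\delta_yP_{j,j+J}$. By Jensen's inequality and Lemma \ref{short} i) with $q=-1$, there is a constant $\epsilon\in(0,1)$ such that
$$
 \int f_1\wedge f_2\,\dd\pi\geq\Big(\int\big(f_1^{-1}+f_2^{-1}\big)\,\dd\pi\Big)^{-1}\geq\epsilon .
$$
In other words, $\frac12\|\delta_yU-\delta_{y'}U\|_1\leq1-\epsilon$.

Set $\beta:=\epsilon/(2r_0)$ and, for bounded measurable $h$,
$$
 [h]:=\sup_{y,y'}\frac{|h(y)-h(y')|}{1+\beta|y-y'|}.
$$
If $[h]\leq1$, then $h_1(y):=\inf_z\{h(z)+\beta|y-z|\}$ is bounded and $\beta$-Lipschitz, and $0\leq h-h_1\leq1$. Hence every signed measure $\rho$ with $\rho(\R^d)=0$ satisfies
\begin{equation}\label{dual}
 |\rho h|\leq[h]\,\big(\tfrac12\|\rho\|_1+\beta\|\rho\|_W\big).
\end{equation}
Now let $y,y'$ be arbitrary, $r=|y-y'|$ and $\rho=\delta_yU-\delta_{y'}U$. By \eqref{sync} we have $\|\rho\|_W\leq r/2+r_0$. Therefore
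$$
 \tfrac12\|\rho\|_1+\beta\|\rho\|_W\leq
 \begin{cases}
 1-\epsilon/2+\beta r/2,&r\leq4r_0,\\
 1+3\beta r/4,&r>4r_0.
 \end{cases}
$$
In the second case $\beta r>2\epsilon$. So in both cases the right-hand side is at most $\theta(1+\beta r)$, where $\theta:=(1+3\epsilon/2)/(1+2\epsilon)<1$. This proves
\begin{equation}\label{contr}
 [Q_{j,j+J}h]\leq\theta\,[h].
\end{equation}

\emph{Step 3: Interpolation.} Let $\nu_k,\nu_k',\pi_k$ be the laws at step $k$ of $X$, $X'$ and the reference chain started at $x$. With $k_i:=(N-iJ)^+$, telescoping gives
$$
 \nu_N-\nu_N'=\sum_{0\leq i<N/J}\rho^{(i)},\qquad
 \rho^{(i)}:=\nu'_{k_{i+1}}\big(Q_{k_{i+1},k_i}-Q'_{k_{i+1},k_i}\big)Q_{k_i,N}.
$$
If $|h|\leq1$, then $[Q_{k_i,N}h]\leq2\theta^i$ by \eqref{contr}. So \eqref{dual} and the two estimates of Proposition \ref{block} imply
$$
 \|\rho^{(i)}\|_1\leq Cs\,\theta^i .
$$
Next we apply Lemma \ref{norms} i) twice. We use \eqref{unif} for the first and the last factor of $\rho^{(i)}$, and Proposition \ref{block} for the middle one. This gives
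$$
 \|\rho^{(i)}\|_{8,\pi_N}\leq Cs .
$$
By H\"older's inequality,
$$
 \|\rho^{(i)}\|_{4,\pi_N}\leq\|\rho^{(i)}\|_1^{1/7}\,\|\rho^{(i)}\|_{8,\pi_N}^{6/7}\leq Cs\,\theta^{i/7}.
$$
Summing over $i$, we get $\|\nu_N-\nu_N'\|_{4,\pi_N}\leq Cs$ for all $N$. The assertion now follows from Lemma \ref{norms} ii) and \eqref{unif} with $q=\pm4\lambda$.
\end{proof}

\subsection{Two examples}

Let $G(w,z)\in\R^d$ be measurable with $|G|\leq M$, for instance the clipped gradient of an arbitrary loss. Let $\Pi$ be the projection onto a closed convex set $\mathcal K\subseteq\R^d$, possibly $\mathcal K=\R^d$. Given data $z_1,\dots,z_n$ and a starting point $w_0\in\mathcal K$, clipped SGD with weight decay $m\in[0,1/\eta]$ is the algorithm
\begin{equation}\label{sgd}
 w_k=\Pi\Big((1-m\eta)w_{k-1}-\frac\eta{n_0}\sum_{i\in\omega_k}G(w_{k-1},z_i)+L_{k\eta}-L_{(k-1)\eta}\Big).
\end{equation}
Here $\omega_k$ is a uniformly chosen subset of $\{1,\dots,n\}$ of size $n_0$.

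\begin{corollary}
Let $\lambda\geq2$, and let $w_N,w_N'$ be the outputs of \eqref{sgd} for two data sets which differ in one record.

\smallskip\noindent\textup{i)} If $\eta\leq\tau=(\sigma/(\lambda M))^{\alpha/(\alpha-1)}$ or $n_0=n$, then
$$
 R_\lambda(w_N|w_N')\leq C_\alpha\,\frac{\lambda M^2}{n^2\sigma^2}\,T\,(T\wedge\tau)^{1-2/\alpha}.
$$

\smallskip\noindent\textup{ii)} If $m>0$, or if $\mathcal K$ has finite diameter $D\geq\eta M$, then
$$
 R_\lambda(w_N|w_N')\leq C/n^2 .
$$
The constant depends only on $\alpha,\lambda,\sigma,M$ and on $m$ or $D$, respectively. It does not depend on the dimension, the number of steps, the step size, the batch size or the loss.
\end{corollary}

\begin{proof}
Write $w_k=\Pi X_k$, where $X_k$ is the iterate before projection. Then $X$ solves \eqref{rec} with
$$
 \psi_k=(1-m\eta)\Pi,\qquad v_k(y,\omega)=-\frac1{n_0}\sum_{i\in\omega}G(\Pi y,z_i).
$$
Condition \eqref{L} holds with $K=0$. The differing record is sampled with probability $n_0/n$, so \eqref{S} holds with $s=2M/n$. If $m>0$, then \eqref{D} is clear. If $\mathcal K$ is bounded, then
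$$
 |\psi_k(y)-\psi_k(y')|\leq|y-y'|\wedge D\leq(1-\eta M/D)|y-y'|+\eta M,
$$
which is \eqref{D} with $M/D$ in place of $m$. Now use Theorem \ref{main} and the fact that applying $\Pi$ does not increase $R_\lambda$.
\end{proof}

Since our constants do not depend on $\eta$, we can also pass to continuous time. Consider
\begin{equation}\label{sde}
 \dd Y_t=(b+v)(Y_t)\,\dd t+\dd L_t,\qquad \dd Y'_t=(b+v')(Y'_t)\,\dd t+\dd L_t,
\end{equation}
with $Y_0=Y_0'=x$. We assume that $b,v,v'$ are Lipschitz, but their Lipschitz constants will not enter the bounds.

\begin{corollary}\label{cont}
Let $\lambda\geq2$. Assume that $|v|,|v'|\leq M$, $|v-v'|\leq s$ and
$$
 \langle b(y)-b(y'),y-y'\rangle\leq K|y-y'|^2,\qquad y,y'\in\R^d.
$$
Then $R_\lambda(Y_T|Y_T')$ satisfies the bound of Theorem \ref{main} \textup{i)} for all $T>0$. If, moreover, for some $m>0$,
\begin{equation}\label{diss}
 \langle b(y)-b(y'),y-y'\rangle\leq-m|y-y'|^2+M|y-y'|,\qquad y,y'\in\R^d,
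\end{equation}
then $\sup_{T>0}R_\lambda(Y_T|Y_T')\leq Cs^2$ with $C=C(\alpha,\lambda,\sigma,K,M,m)$.
\end{corollary}

\begin{proof}
Let $\ell$ be a common Lipschitz constant of $b$, $b+v$ and $b+v'$. The Euler schemes for \eqref{sde} with $\eta=T/N$ are of the form \eqref{rec} with $\psi_k=\mathrm{id}+\eta b$. For $r=|y-y'|>0$, the inequality $\sqrt{r^2+u}\leq r+u/(2r)$ gives
$$
 |\psi_k(y)-\psi_k(y')|\leq r+\frac\eta r\langle b(y)-b(y'),y-y'\rangle+\frac{\eta^2\ell^2r}2 .
$$
So \eqref{L} holds with $K+\eta\ell^2/2$, which tends to $K$ as $\eta\to0$. Under \eqref{diss} and for small $\eta$, conditions \eqref{L} and \eqref{D} hold with $K+1$ and $m/2$. By Gronwall's inequality,
$$
 |X_N-Y_T|\leq\ell\,\e^{\ell T}\int_0^T|Y_t-Y_{\eta\lfloor t/\eta\rfloor}|\,\dd t .
$$
The right-hand side tends to $0$ almost surely as $N\to\infty$, since $Y$ has c\`adl\`ag paths. The same holds for $X_N'-Y_T'$. Both claims follow from Theorem \ref{main} and the lower semicontinuity of $R_\lambda$.
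\end{proof}

Corollary \ref{cont} applies to the pure-jump equations of \cite{Dup25} whenever the empirical risks $F,F'$ have $\ell$-Lipschitz gradients and $|\nabla F-\nabla F'|\leq s$. One takes $b=-\nabla F$, $v=0$, $v'=\nabla F-\nabla F'$ and $K=\ell$. Suppose, in addition, that $F$ is dissipative in the sense of \cite{SGYZ24}, that is,
$$
 \langle\nabla F(y)-\nabla F(y'),y-y'\rangle\geq m|y-y'|^2-K_0 .
$$
Since $\min\{(\ell+m)r^2,K_0\}\leq\sqrt{(\ell+m)K_0}\,r$, condition \eqref{diss} holds for every $M\geq\sqrt{(\ell+m)K_0}$. For $s$ of order $1/n$ we obtain R\'enyi privacy of order $1/n^2$, uniformly in $T$ and $d$, without assuming a Poincar\'e inequality.

\end{document}
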